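\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\title{The complexity of total acquisition on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Lampert and Slater defined the total acquisition number of a graph: starting
from unit weights, it is the least number of vertices on which the weight can
be gathered, if a vertex may pass all its weight to a neighbour that is at
least as heavy. Computing it is NP-hard in general. On trees, polynomial
algorithms were known for caterpillars and for each fixed value of the answer.
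We determine the complexity of the problem on arbitrary trees. It can be
solved in time $n^{O(\log n/\log\log n)}$, and under the Exponential Time
Hypothesis this exponent is optimal up to a constant factor. Under that
hypothesis the problem is therefore neither polynomial nor NP-hard. The lower
bound holds for trees of diameter six, while smaller diameters admit a
polynomial algorithm. The algorithm passes cost tables across the edges of the
tree. The lower bound rests on a two-position gadget and a weighted
cancellation that turns threshold inequalities into equations.
\end{abstract}
\maketitle

\section{Introduction}
A total acquisition move transfers the whole weight of a vertex to a neighbour
of at least the same weight. Lampert and Slater~\cite{LS} gave every vertex of
a graph $G$ weight one and asked how few vertices can be left with positive
weight. This minimum is the \emph{total acquisition number} $a_t(G)$. The
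edges used by a sequence of moves form a forest, so for connected $G$ it
equals the minimum of $a_t(T)$ over the spanning trees $T$ of $G$.

Slater and Wang~\cite{SW} proved that deciding whether $a_t(G)=1$ is
NP-complete, and computed $a_t$ in linear time on caterpillars. LeSaulnier,
Prince, Wenger, West and Worah~\cite{LPWWW} characterized the trees with
$a_t(T)=1$, and deduced that $a_t(T)\le k$ can be tested in time $O(n^{k+2})$
on trees of order $n$. That bound is polynomial only for fixed $k$, whereas
almost all trees have $a_t(T)=\Theta(n)$~\cite{BBDP}. These results leave open
whether the total acquisition number of a tree is computable in polynomial
time or is NP-hard.

We show that, under the Exponential Time Hypothesis (ETH), neither alternative
holds, and we find the correct running time. ETH asserts that, for some
$\varepsilon>0$, satisfiability of 3-CNF formulas with $\nu$ variables cannot
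be decided in time $O(2^{\varepsilon\nu})$.

\begin{theorem}\label{thm:main}
The following hold for trees $T$ of order $n$.
\begin{enumerate}
\item A deterministic algorithm computes $a_t(T)$ in time
$n^{O(\log n/\log\log n)}$.
\item Unless ETH fails, no algorithm computes $a_t(T)$ in time
$n^{o(\log n/\log\log n)}$, even if $T$ is required to have diameter six.
\end{enumerate}
\end{theorem}

The diameter in the second statement is best possible. By
Proposition~\ref{prop:five}, the problem is polynomial on trees of diameter at
most five.

The argument has three parts. First, each branch is summarized by a table
giving the cost of every possible transfer across its boundary edge. Combining
these tables at a vertex is the only expensive step. We show that all but
$O(\log^{3/2}n)$ of the acquisitions made by a vertex can be grouped into
$O(\log n/\log\log n)$ batches, and this gives the algorithm. Second, we build
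a branch that offers a small weight at one cost and a much larger weight at a
higher cost. Many such branches at one hub encode a formula, with about
$\log n$ bits checked at each of about $\log n/\log\log n$ scales. Third, the
acquisition rule gives only an inequality at each scale. A positive
combination of these inequalities cancels against the cost bound and forces
equality in all of them.

Messages across the edges of a tree are a standard device.
Fairfax-Ball~\cite{FB} uses integer-valued ones to decide exactly when pebbles
on a tree can be stacked at a vertex; here a message has to be a whole table.
To order the unbatched acquisitions we use the idea of
colour-coding~\cite{AYZ}. Splitting a formula into blocks of roughly
square-root size is a familiar source of quasi-polynomial lower bounds, as in
Megiddo and Vishkin~\cite{MV}, and we encode each block by the usual digit
construction for Subset Sum. For another graph problem with nearly matching
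quasi-polynomial bounds, see~\cite{JLMPS}. Hocquard~\cite{Hoc} gives further
references on acquisition, including work of Bagan et al.\ on the complexity
of a weighted variant. All initial weights in this paper equal one.

\section{Protocols and ladders}
Logarithms are to base two. Let $T$ be a tree of order $n$, and write $w(v)$
for the current weight of $v$. The move $u\to v$ is legal if $u$ and $v$ are
adjacent and $0<w(u)\le w(v)$. It adds $w(u)$ to $w(v)$ and then sets $w(u)$
to zero. We say that $u$ \emph{sends} this weight and that $v$
\emph{acquires} it. A \emph{protocol} is a finite sequence of legal moves
starting from unit weights. A vertex that has sent takes no further part. The
vertices that never send are \emph{residual}, and $a_t(T)$ is the least number
of residual vertices in a protocol.

A finite family of nonnegative integers is a \emph{ladder} if it can be listed
as $s_1,\dots,s_k$ with
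\begin{equation}\label{eq:ladder}
 s_i\le 1+s_1+\dots+s_{i-1}\qquad(1\le i\le k).
\end{equation}
Its \emph{total} is $1+s_1+\dots+s_k$. The nondecreasing listing of a ladder
also satisfies~\eqref{eq:ladder}. Indeed, suppose that it failed at $s_i$. In
any other listing, the first entry of size at least $s_i$ is preceded only by
entries among $s_1,\dots,s_{i-1}$, so that listing would fail too.

A \emph{flow} assigns integers $\phi(u,v)=-\phi(v,u)$, of absolute value at
most $n$, to the ordered pairs of adjacent vertices. It is \emph{feasible at
$v$} if the following hold:
\begin{itemize}
\item the positive values $\phi(u,v)$ form a ladder, with total $W(v)\le n$;
\item at most one neighbour $u$ has $\phi(v,u)>0$, and then
$\phi(v,u)=W(v)$.
\end{itemize}
If there is no such neighbour, $v$ is a \emph{sink}. The next lemma is a form
of the characterization in~\cite{LPWWW}; the term ladder follows~\cite{Hoc}.

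\begin{lemma}\label{lem:flow}
The number $a_t(T)$ is the least number of sinks of a flow that is feasible at
every vertex.
\end{lemma}
\begin{proof}
A protocol uses each edge at most once. Recording the weights sent gives a
feasible flow whose sinks are the residual vertices.

Conversely, let $\phi$ be feasible everywhere. If $\phi(u,v)>0$,
then~\eqref{eq:ladder} at $v$ gives $W(v)\ge2\phi(u,v)=2W(u)$. Treat the
vertices in increasing order of $W$, and let each acquire its incoming weights
in ladder order. When $v$ is treated, it still has weight one, and each $u$
with $\phi(u,v)>0$ already holds $W(u)$. All moves are therefore legal, and
exactly the sinks are residual.
\end{proof}

A \emph{star of order $z$ at $p$} consists of a neighbour of $p$, called its
centre, and $z-1$ leaves of $T$ adjacent to the centre. The centre has no
other neighbours.

\begin{lemma}\label{lem:star}
If the centre of a star of order $z$ at $p$ sends weight $s$ to $p$, then the
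star contains exactly $z-s$ residual vertices. If the centre does not send to
$p$, the star contains at least one.
\end{lemma}
\begin{proof}
In the first case the centre has acquired exactly $s-1$ leaves, and the other
leaves never send. In the second case no weight leaves the star.
\end{proof}

\section{Branch messages and the algorithm}\label{sec:algorithm}
Root $T$ at a vertex $\rho$. For a vertex $v$ with parent $p$, let $T_v$ be
the branch formed by $v$ and its descendants. Consider flows on the edges
meeting $T_v$ that are feasible at every vertex of $T_v$. For $-n\le s\le n$,
let $\mu_v(s)$ be the least number of sinks in $T_v$ among such flows with
$\phi(v,p)=s$. The table $\mu_v$ is the \emph{message} of $v$. A minimum over
the empty set is $\infty$.

Let $g_1,\dots,g_d$ be tables with values in $\{0,\dots,n,\infty\}$, where
$d\le n$. For $1\le W\le n$ put
\begin{equation}\label{eq:lambda}
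 \lambda_W(g_1,\dots,g_d)=\min\Bigl\{\sum_i g_i(s_i):
 (s_1,\dots,s_d)\text{ is a ladder of total }W\Bigr\}.
\end{equation}
Define $\Phi(g_1,\dots,g_d)$ to be the smaller of
\[
 1+\min_W\lambda_W(g_1,\dots,g_d)
 \quad\text{and}\quad
 \min_{i,W}\bigl(g_i(-W)+\lambda_W((g_j)_{j\ne i})\bigr).
\]
Let $\delta_s$ be the table equal to $0$ at $-s$ and to $\infty$ elsewhere.

\begin{lemma}[Message recursion]\label{lem:recursion}
If $v\ne\rho$ has children $v_1,\dots,v_k$, then
\[
 \mu_v(s)=\Phi(\mu_{v_1},\dots,\mu_{v_k},\delta_s).
\]
The value of $\Phi$ on the messages of the children of $\rho$ is $a_t(T)$.
Hence $O(n^3)$ evaluations of~\eqref{eq:lambda} determine $a_t(T)$.
\end{lemma}
\begin{proof}
Feasibility at $v$ depends only on the values $\phi(u,v)$ at its neighbours
$u$. Once these are fixed, the child branches can be optimized independently,
and the branch at $v_i$ contributes $\mu_{v_i}(\phi(v_i,v))$ sinks. The table
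$\delta_s$ enforces $\phi(p,v)=-s$. The first expression in the definition of
$\Phi$ covers the case that $v$ is a sink. The second covers the case that $v$
sends its total $W$ to its $i$th neighbour. The same reasoning applies at
$\rho$, where Lemma~\ref{lem:flow} identifies the result. Each message has
$2n+1$ entries, each needing $O(n\deg v)$ evaluations.
\end{proof}

To evaluate~\eqref{eq:lambda}, assume $n\ge16$ and set
\[
 K=\bigl\lceil\sqrt{\log n}\bigr\rceil,\qquad
 L=\lceil K\log n\rceil,\qquad
 J=\lfloor\log_K n\rfloor+1.
\]
Thus $L=O(\log^{3/2}n)$ and $J=O(\log n/\log\log n)$. An integer $s$ with
$1\le s\le n$ has \emph{class} $j\in\{1,\dots,J\}$ if $K^{j-1}\le s<K^j$.

We need a small family of scrambling orders in the sense of
Spencer~\cite{Spencer}. The construction uses hashing modulo a small prime, as
in~\cite{FKS}.

\begin{lemma}\label{lem:orders}
In time $n^{O(1)}2^{O(L\log\log n)}$ one can list a family $\Pi$ of orderings
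of $\{1,\dots,d\}$ such that every sequence of at most $L$ distinct indices is
a subsequence of a member of $\Pi$.
\end{lemma}
\begin{proof}
Take each of the first $\lfloor L^2\log n\rfloor+1$ primes $p$, and each
sequence of at most $L$ distinct residues modulo $p$. Form an ordering by
listing the indices in these residue classes, class by class, followed by all
other indices. The primes are bounded by a polynomial in $\log n$, which gives
the time bound.

Given at most $L$ distinct indices, the product of their pairwise distances
lies between $1$ and $n^{L^2}$. It has at most $L^2\log n$ prime divisors, so
one of our primes does not divide it. Modulo that prime the indices have
distinct residues, and their sequence of residues gives the required ordering.
\end{proof}

\begin{theorem}[Batched ladders]\label{thm:ladder}
The minimum~\eqref{eq:lambda} can be computed in time
$n^{O(\log n/\log\log n)}$.
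\end{theorem}
\begin{proof}
Fix an ordering in $\Pi$, and renumber the tables accordingly. Fix also a
vector $\beta\in\{0,\dots,n\}^J$, whose $j$th coordinate is a guess for the
sum of the $j$th batch. We form a directed graph on states $(i,j,y,\xi)$,
where $0\le i\le d$, $0\le j\le J$, $1\le y\le n$ and
$\xi\in\{0,\dots,n\}^J$. Subject to these ranges, there are three kinds of
transition.
\begin{enumerate}
\item \emph{Take.} Choose $s_{i+1}$ with $0\le s_{i+1}\le y$, pay
$g_{i+1}(s_{i+1})$, add $s_{i+1}$ to $y$, and increase $i$ by one.
\item \emph{Assign to a batch.} Choose $s_{i+1}\ge1$, pay $g_{i+1}(s_{i+1})$,
add $s_{i+1}$ to the coordinate of $\xi$ given by its class, and increase $i$
by one.
\item \emph{Credit a batch.} If $\beta_{j+1}=0$ or $y\ge K^{j+1}$, add
$\beta_{j+1}$ to $y$ at no cost, and increase $j$ by one.
\end{enumerate}
A batch may be credited before all its members have been assigned. Each
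transition increases $i+j$, so the graph is acyclic. Compute a cheapest path
from $(0,0,1,0)$ to $(d,J,W,\beta)$. We claim that the least cost found, over
all orderings and all $\beta$, is $\lambda_W$.

Such a path chooses every $s_i$, and the entries assigned to batch $j$ have
sum $\beta_j$. List each taken entry at the moment it is taken, and list all
entries of batch $j$ at the moment that batch is credited. At every state, $y$
is one plus the sum listed so far. Entries of batch $j$ are smaller than
$K^j$, so the listing satisfies~\eqref{eq:ladder}. We obtain a ladder of total
$W$ with the cost of the path.

Conversely, take a ladder of total $W$ and list its positive entries in
nondecreasing order. For an entry $s$, let $Y$ be one plus the sum of its
predecessors. Call the entry \emph{small} if $Ks\le Y$, and \emph{large}
otherwise. A large entry multiplies the running total by more than $1+1/K$.
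Since $(1+1/K)^K\ge2$, there are at most $L$ large entries. Choose an ordering
in $\Pi$ in which their indices occur in the same order as in the sorted list.
Let batch $j$ consist of the small entries of class $j$, and let $\beta_j$ be
its sum. The first members of the nonempty batches occur in the sorted list in
increasing order of $j$.

Run through the chosen ordering, taking the zero and large entries and
assigning the small ones to their batches. Just before taking a large entry,
credit all uncredited batches whose first member precedes it in the sorted
list. Credit the remaining batches at the end. Batches are credited in
increasing order, empty ones being passed when their turn comes.

When a large entry $s$ is taken, $y$ includes all its predecessors in the
sorted list, so $y\ge Y\ge s$. When a nonempty batch $j$ is credited, $y$
includes all predecessors of its first member $s$, so $y\ge Y\ge Ks\ge K^j$.
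All transitions are therefore available, and the claim follows.

There are $n^{O(J)}$ choices of $\beta$, and each graph has size $n^{O(J)}$.
The factor $2^{O(L\log\log n)}$ from Lemma~\ref{lem:orders} is also
$n^{O(J)}$.
\end{proof}

\begin{proposition}\label{prop:five}
On trees of diameter at most five, $a_t$ is computable in polynomial time.
\end{proposition}
\begin{proof}
Choose $\rho$ to be a central vertex. Every branch $T_v$ is then a star at the
parent of $v$, except possibly the branch at a second central vertex. So in
each instance of~\eqref{eq:lambda} arising from Lemma~\ref{lem:recursion}, all
tables but at most one are messages of stars. The message of a star of order
$z$ equals $1$ at $0$, equals $z-s$ for $1\le s\le z$, and is infinite for
$s>z$.

Sort the stars by order. If $z_i\le z_j$ and a ladder of finite cost has
$s_i>s_j>0$, exchanging these two entries preserves the ladder and its cost.
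Hence some optimal ladder has nondecreasing positive entries along the sorted
stars. Try every position for the exceptional table in this order. For each
position, find a cheapest path using only transitions of the first kind, on
the states $(i,y)$. One of these polynomial computations finds an optimal
ladder.
\end{proof}

\section{A tree encoding a formula}\label{sec:construction}
Let $F$ be a CNF formula with $M\ge2$ clauses. We call $F$ \emph{sparse} if
each clause has one, two or three literals and each variable has one, two or
three occurrences. Throughout this section and the next, $F$ is sparse.

\subsection{Items and levels}
For each occurrence $\iota$ of a variable create three \emph{items}
$(\iota,0)$, $(\iota,1)$ and $(\iota,*)$. The first two have \emph{values} $0$
and $1$. The value of the third is the truth value of the variable that
satisfies the literal at $\iota$. Let $E$ be the set of items and let $N=|E|$,
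so that $3M\le N\le9M$. The following subsets of $E$ are called \emph{tests}:
\begin{enumerate}
\item for each occurrence, its three items;
\item for consecutive occurrences $\iota,\iota'$ of a variable, the items of
$\iota$ with value $1$ together with the items of $\iota'$ with value $0$;
\item for each clause, the starred items of its occurrences.
\end{enumerate}
Tests of the first two kinds belong to the variable concerned, and those of
the third kind belong to the clause. Every test has between one and four
elements.

Put $q=\lceil\sqrt{M\log M}\rceil$. Partition the variables, and separately
the clauses, into as few groups of size at most $q$ as possible. Number the
groups $1,\dots,m$, with the variable groups first, so that
$m=O(\sqrt{M/\log M})$. These numbers are the \emph{levels}. A level $j$ is
\emph{low}, with sign $\epsilon_j=-1$, if it is a group of variables. Otherwise
it is \emph{high}, with sign $\epsilon_j=1$.

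An item $e$ has a low level $\lo(e)$, given by its variable, and a high level
$\hi(e)$, given by its clause. Let $E_j$ be the set of items having $j$ as one
of their levels, and put $k_j=|E_j|/3$. These are positive integers, and
\begin{equation}\label{eq:k}
 \sum_{j\text{ low}}k_j=\sum_{j\text{ high}}k_j=N/3.
\end{equation}
In particular $m\le N$.

Level $j$ has at most $5q$ tests, all contained in $E_j$. Number them from
zero. For $P\subseteq E$, define
\[
 x_j(P)=\sum_i5^i\,|P\cap(\text{test $i$ of level $j$})|,
 \qquad \sigma_j=\sum_i5^i,
\]
where both sums run over the tests of level $j$. The function $x_j$ is
additive, and we write $x_j(e)$ for $x_j(\{e\})$. With $X=5^{5q}$ we have
\begin{equation}\label{eq:x}
 0\le x_j(P)<X,\qquad 0<\sigma_j\le x_j(E)<X.
\end{equation}

\begin{lemma}\label{lem:items}
The formula $F$ is satisfiable if and only if some $P\subseteq E$ has
$x_j(P)=\sigma_j$ for all $j$. Every such $P$ has $|P\cap E_j|=k_j$ for all
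$j$.
\end{lemma}
\begin{proof}
Tests have at most four elements, so the sums have no carries in base five.
The equations thus say that $P$ meets every test exactly once. Such a set
contains one item of each occurrence, which gives $|P\cap E_j|=k_j$. By the
tests of the second kind, the chosen items of each variable have a common
value. By those of the third kind, these values satisfy every clause.

Conversely, given a satisfying assignment, select one true literal in each
clause and take its starred item. At every other occurrence take the unstarred
item with the assigned value. This set meets each test once.
\end{proof}

\subsection{Switches}
Let $a,b,c$ be positive integers, put $r=\lceil b/(2a)\rceil$, and assume
\begin{equation}\label{eq:switch}
 b\ge10a,\qquad r+c\le a/2.
\end{equation}
Write $b-2a$ as a sum of $r-1$ integers that differ by at most one. Since
$r\ge5$, their average lies between $3a/2$ and $2a$. Each of them therefore
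lies between $a+r+c$ and $2a$.

An \emph{$(a,b,c)$-switch at $p$} is a branch whose root $v$ is adjacent to
$p$. The root carries $a-1$ leaves, one star of order $a+r+c$, and $r-1$ stars
with the orders just chosen. The switch has $b+r+c$ vertices. In a given
protocol it is \emph{open} if $v$ acquires weight from one of these $r$ stars,
and \emph{closed} otherwise.

\begin{lemma}[Switch states]\label{lem:switch}
Moves within the switch can gather weight $a$ at $v$, leaving $r$ other
vertices of the switch with positive weight. They can instead gather $b$,
leaving $r+c$ others.

Conversely, consider a protocol in which $p$ does not send to $v$. Let $R$ be
the number of residual vertices in the switch, and let $s$ be the weight sent
from $v$ to $p$, with $s=0$ if there is no such move.
\begin{enumerate}
\item If the switch is closed, then $R\ge r$, and either $s=0$ or
$a-R\le s\le a$.
\item If the switch is open, then $R\ge r+c$ and $s\le b$.
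\end{enumerate}
\end{lemma}
\begin{proof}
For the first position, let $v$ acquire its leaves and gather each star at its
centre. For the second, let $v$ acquire its leaves and then weight $a$ from
the first star. This strands $r+c$ leaves. Now $v$ has weight $2a$, so it can
acquire all the other stars in full.

In a closed switch, each star contains a residual vertex by
Lemma~\ref{lem:star}, and $v$ never has weight above $a$. If $v$ sends $s$ to
$p$, then $a-s$ of its leaves are residual. In an open switch, the first
weight that $v$ acquires from a star is at most $a$. That star has order at
least $a+r+c$, so it contains at least $r+c$ residual vertices. No weight
enters the switch, and hence $s\le(b+r+c)-(r+c)=b$.
\end{proof}

\subsection{The tree and its budget}
Set
\[
 B=10X,\qquad \Lambda=100N,\qquad Q=B\Lambda^{m+1},\qquad
 u_j=Q\Lambda^j,\qquad C_j=B\Lambda^j.
\]
For each item $e$ define
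\begin{align*}
 a_e&=u_{\lo(e)}\bigl(B+x_{\lo(e)}(e)\bigr),&
 b_e&=u_{\hi(e)}\bigl(B+x_{\hi(e)}(e)\bigr),\\
 c_e&=C_{\hi(e)}+x_{\hi(e)}(e)-x_{\lo(e)}(e),&
 r_e&=\lceil b_e/(2a_e)\rceil.
\end{align*}
By~\eqref{eq:x}, we have $10\le b_e/a_e\le\Lambda^m$ and $0<c_e<C_m+X$. Thus
$r_e+c_e<Q\le a_e/2$, and~\eqref{eq:switch} holds. The \emph{budget} is
\[
 H=1+\sum_e r_e+\sum_{j\text{ high}}k_jC_j+\sum_j\epsilon_j\sigma_j.
\]
Since $C_m>NX$, equations~\eqref{eq:k} and~\eqref{eq:x} give
\begin{equation}\label{eq:H}
 0<H\le4NB\Lambda^m<Q.
\end{equation}

A set $P\subseteq E$ will specify the open switches. Write $p_j=|P\cap E_j|$.
The \emph{price} of $P$ is $\Gamma(P)=1+\sum_e r_e+\sum_{e\in P}c_e$, and
\begin{equation}\label{eq:price}
 \Gamma(P)-H=\sum_{j\text{ high}}(p_j-k_j)C_j
             +\sum_j\epsilon_j\bigl(x_j(P)-\sigma_j\bigr).
\end{equation}
Define the \emph{load} and the \emph{target} of level $j$ by
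\begin{align*}
 \ell_j(P)&=(3k_j-p_j)B+x_j(E\setminus P),&
 t_j&=2k_jB+x_j(E)-\sigma_j &&(j\text{ low}),\\
 \ell_j(P)&=p_jB+x_j(P),&
 t_j&=k_jB+\sigma_j &&(j\text{ high}).
\end{align*}
Thus $u_j\ell_j(P)$ is the sum of $a_e$ over $E_j\setminus P$ if $j$ is low,
and the sum of $b_e$ over $E_j\cap P$ if $j$ is high. In both cases
$B\le t_j\le NB$ and
\begin{equation}\label{eq:deviation}
 \ell_j(P)-t_j=\epsilon_j\bigl((p_j-k_j)B+x_j(P)-\sigma_j\bigr).
\end{equation}

Put $A_1=2Bu_1$. Recursively, let $Z_j=A_j+u_jt_j$, and for $j<m$ let
$A_{j+1}$ be the least multiple of $Z_j$ that is at least $2Bu_{j+1}$.
Induction gives
\begin{equation}\label{eq:scales}
 2Bu_j\le A_j\le3Bu_j,\qquad
 3Bu_j\le Z_j\le2NBu_j=Bu_{j+1}/50.
\end{equation}
Indeed, the bounds on $A_j$ imply those on $Z_j$ because $N\ge3$, and
$A_{j+1}<2Bu_{j+1}+Z_j$.

The tree $T_F$ has a \emph{hub} $o$, at which we attach
\begin{itemize}
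\item $A_1-1$ leaves;
\item an $(a_e,b_e,c_e)$-switch for each item $e$;
\item $A_{j+1}/Z_j-1$ stars of order $Z_j$, for each $j<m$;
\item $H+1$ stars of order $Z_m$.
\end{itemize}
The attached stars of order $Z_j$ are the \emph{barriers of level $j$}. Every
vertex is within distance three of $o$, and each switch reaches that distance.
So $T_F$ has diameter six.

Each switch has fewer than $3Bu_m\le Z_m$ vertices. The hub, its leaves and
the barriers below level $m$ together have at most $Z_m$ vertices. Since
$Z_m\le Bu_{m+1}=Q^2$, the order $n$ of $T_F$ satisfies
$X\le n\le(N+H+2)Z_m\le2Q^3$. Also $\log Q=O(q+m\log N)$, and therefore
\begin{equation}\label{eq:size}
 \log n=\Theta\bigl(\sqrt{M\log M}\bigr).
\end{equation}
Both $T_F$ and $H$ can be constructed in time polynomial in $n$.

\begin{proposition}\label{prop:yes}
If $F$ is satisfiable, then $a_t(T_F)\le H$.
\end{proposition}
\begin{proof}
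Take $P$ from Lemma~\ref{lem:items}. Gather $b_e$ at the root of switch $e$
for $e\in P$, and gather $a_e$ there for $e\notin P$. Gather every barrier at
its centre, and let the hub acquire its leaves. It now has weight $A_1$.

Treat the levels in increasing order. Suppose the hub has weight $A_j$. If $j$
is low, it acquires the switches in $E_j\setminus P$; if $j$ is high, it
acquires those in $E_j\cap P$. Each offers at most $2Bu_j\le A_j$, so these
moves are legal. By~\eqref{eq:deviation} their sum is $u_jt_j$, and the hub
reaches $Z_j$. It then acquires all barriers of level $j$, reaching $A_{j+1}$
if $j<m$. At the end there are $\Gamma(P)$ residual vertices, and
$\Gamma(P)=H$ by~\eqref{eq:price}.
\end{proof}

\section{The analysis of an arbitrary protocol}\label{sec:converse}
We now prove the converse of Proposition~\ref{prop:yes}. Fix any protocol on
$T_F$ with at most $H$ residual vertices, and let $P$ be the set of items
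whose switches are open. An open switch can send much less than $b_e$, and so
could help the hub at an earlier level than intended. We exclude this by
working down from the top level. The remaining inequalities are then combined
with the budget.

\subsection{The price and the thresholds}

\begin{lemma}\label{lem:budget}
The hub reaches weight at least $Z_m$ and never sends to a switch. Moreover,
$\Gamma(P)\le H$.
\end{lemma}
\begin{proof}
One of the $H+1$ barriers of level $m$ contains no residual vertex. By
Lemma~\ref{lem:star}, it sends weight $Z_m$ to the hub. The hub can send only
after this move, when its weight exceeds the order of every switch. It
therefore cannot send to a switch, and Lemma~\ref{lem:switch} applies to all
of them. The switches contain at least $\Gamma(P)-1$ residual vertices. The
weight of the hub ends outside the switches, which accounts for one more.
\end{proof}

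Let $\tau_j$ be the first move after which the hub has weight at least
$Z_j-H$. Then $\tau_1\le\dots\le\tau_m$. The phrase \emph{by $\tau_j$} includes
the move $\tau_j$ itself. We say that a switch or barrier is acquired when its
root or centre sends to the hub. Let $S_j$ be the total weight that the hub
acquires from switches by $\tau_j$.

\begin{lemma}[Threshold inequalities]\label{lem:threshold}
For each level $j$, no closed switch with $\lo(e)>j$ is acquired by $\tau_j$,
and
\begin{equation}\label{eq:threshold}
 S_j\ge\sum_{i\le j}u_it_i-H.
\end{equation}
\end{lemma}
\begin{proof}
Every single weight acquired by the hub by $\tau_j$ is smaller than $Z_j-H$,
because the hub is lighter than this just before the move. If a closed switch
with $\lo(e)>j$ is acquired, it sends at least
\[
 a_e-H\ge Bu_{j+1}-H>Z_j-H,
\]
by Lemma~\ref{lem:switch} and~\eqref{eq:scales}. If a barrier of level
$i\ge j$ is acquired, it sends at least $Z_i-H\ge Z_j-H$, by
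Lemma~\ref{lem:star}. Neither kind is therefore acquired by $\tau_j$.

The initial weight of the hub, its leaves and the barriers below level $j$
supply at most
\[
 A_1+\sum_{i<j}(A_{i+1}-Z_i)=Z_j-\sum_{i\le j}u_it_i.
\]
The rest of the weight $Z_j-H$ must come from switches.
\end{proof}

\subsection{Open switches are not used early}

\begin{lemma}\label{lem:early}
For every high level $j$, we have $p_j=k_j$, and no switch in $P\cap E_j$ is
acquired by $\tau_{j-1}$.
\end{lemma}
\begin{proof}
Level $1$ is low, so $j\ge2$. We use downward induction and assume the
assertion for all levels above $j$. In~\eqref{eq:price} the left side is
nonpositive, and the terms of the first sum above level $j$ vanish. The second
sum has absolute value at most $mX$. Hence
\[
 (p_j-k_j)C_j\le\sum_{\substack{i<j\\i\text{ high}}}k_iC_i+mX
 \le NC_{j-1}+NX<C_j,
\]
and so $p_j\le k_j$.

It now suffices to show that at least $k_j$ switches of $P\cap E_j$ are
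acquired after $\tau_{j-1}$ and by $\tau_j$. Suppose there are fewer. By
induction, no open switch with $\hi(e)>j$ contributes to $S_j$. We divide the
contributions to $S_j$ into three parts.

The switches of $P\cap E_j$ acquired after $\tau_{j-1}$ contribute at most
$u_j((k_j-1)B+X)$, by Lemma~\ref{lem:switch} and~\eqref{eq:x}. All switches
acquired by $\tau_{j-1}$ together contribute less than
$2Z_{j-1}\le Bu_j/25$, since the move $\tau_{j-1}$ at most doubles the weight
of the hub. Every other contributing switch is either closed, with
$\lo(e)<j$, or open, with $\hi(e)<j$. Each of these sends at most $2Bu_{j-1}$,
so together they contribute at most $2NBu_{j-1}=Bu_j/50$.

Using $X=B/10$, $t_j\ge k_jB$ and~\eqref{eq:H}, we obtain
\[
 S_j\le u_jk_jB-Bu_j\Bigl(1-\frac1{10}-\frac1{25}-\frac1{50}\Bigr)
 <u_jt_j-H.
\]
This contradicts~\eqref{eq:threshold}.
\end{proof}

\subsection{Cancellation against the budget}

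\begin{proposition}\label{prop:cancel}
For every level $j$, we have $x_j(P)=\sigma_j$.
\end{proposition}
\begin{proof}
Put $d_j=\ell_j(P)-t_j$ and $D_j=\sum_{i\le j}\Lambda^id_i$, with $D_0=0$. By
Lemmas~\ref{lem:threshold} and~\ref{lem:early}, a switch acquired by $\tau_j$
is either closed with $\lo(e)\le j$ or open with $\hi(e)\le j$. It sends at
most $a_e$ in the first case and at most $b_e$ in the second. Thus
$S_j\le\sum_{i\le j}u_i\ell_i(P)$. With~\eqref{eq:threshold}
and~\eqref{eq:H}, this gives $QD_j\ge-H>-Q$. Since $D_j$ is an integer,
\begin{equation}\label{eq:prefix}
 D_j\ge0\qquad(1\le j\le m).
\end{equation}

Every item has exactly one low level and one high level. Hence
$\sum_j\epsilon_jp_j=0$, and likewise $\sum_j\epsilon_jk_j=0$
by~\eqref{eq:k}. The multiples of $B$ therefore cancel when
\eqref{eq:deviation} is summed over $j$. The first sum in~\eqref{eq:price}
vanishes by Lemma~\ref{lem:early}. It follows that
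\[
 \sum_jd_j=\sum_j\epsilon_j\bigl(x_j(P)-\sigma_j\bigr)=\Gamma(P)-H\le0.
\]
On the other hand, $d_j=\Lambda^{-j}(D_j-D_{j-1})$, so
\[
 \sum_jd_j=\sum_{j<m}\bigl(\Lambda^{-j}-\Lambda^{-j-1}\bigr)D_j
           +\Lambda^{-m}D_m.
\]
All coefficients on the right are positive. By~\eqref{eq:prefix}, every $D_j$
is zero, and hence so is every $d_j$.

Equation~\eqref{eq:deviation} now shows that $x_j(P)-\sigma_j$ is a multiple
of $B$. Its absolute value is less than $X<B$, so it is zero.
\end{proof}

\begin{theorem}\label{thm:reduction}
A sparse formula $F$ is satisfiable if and only if $a_t(T_F)\le H$.
\end{theorem}
\begin{proof}
One direction is Proposition~\ref{prop:yes}. The other follows from
Proposition~\ref{prop:cancel} and Lemma~\ref{lem:items}.
\end{proof}

\section{The complexity on trees}
We use the following consequence of the sparsification lemma of Impagliazzo,
Paturi and Zane~\cite{IPZ}: under ETH, satisfiability of 3-CNF formulas with
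$M$ clauses cannot be decided in time $2^{o(M)}$.

The same holds for sparse formulas, by a standard transformation~\cite{Tovey}.
If a variable has $k\ge4$ occurrences, replace them by new variables
$y_1,\dots,y_k$, and add the clauses $\neg y_i\vee y_{i+1}$ with indices
modulo $k$. This preserves satisfiability, gives each new variable three
occurrences, and multiplies the number of clauses by at most four in total.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement follows from Lemma~\ref{lem:recursion} and
Theorem~\ref{thm:ladder}.

For the second, suppose that $a_t$ can be computed in time
$n^{o(\log n/\log\log n)}$ on trees of diameter six. Given a sparse formula
$F$ with $M$ clauses, construct $T_F$ and compare $a_t(T_F)$ with $H$. By
Theorem~\ref{thm:reduction}, this decides whether $F$ is satisfiable.
By~\eqref{eq:size}, the construction takes time $2^{O(\sqrt{M\log M})}$, and
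\[
 \frac{\log^2n}{\log\log n}=\Theta(M).
\]
The total time is $2^{o(M)}$, so ETH fails.
\end{proof}

This also locates the decision problem.

\begin{corollary}
Assume ETH. Deciding whether $a_t(T)\le k$, given a tree $T$ and an integer
$k$, is a problem in NP that is neither in P nor NP-complete.
\end{corollary}
\begin{proof}
A protocol has fewer than $n$ moves and serves as a certificate. A polynomial
decision algorithm would compute $a_t(T)$ in polynomial time, contrary to
Theorem~\ref{thm:main}(2). If the problem were NP-complete, then
Theorem~\ref{thm:main}(1) would decide 3-SAT in quasi-polynomial time,
contrary to ETH.
\end{proof}

\end{document}
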